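\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Mb}{\overline M}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Surj}{\operatorname{Surj}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Moduli spaces, formality and Bernoulli numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular operad of rational chains on the moduli spaces $\Mb_{g,n}$ of stable curves is known to be formal. We study the denominators which this formality requires. For $d\ge3$, we prove that the part of genus $\le 1$ and modular dimension $\le d$ is formal over a commutative ring $R$ if, and only if, $d!$ and the numerators of the Bernoulli numbers $B_k$, for even $k\le d-3$, are invertible in $R$. In all genera, every truncation is formal after inverting finitely many primes, which must include those above, and the whole modular operad is formal exactly over the $\Q$-algebras.
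\end{abstract}

\maketitle

\section{Introduction}

The moduli spaces $\Mb_{g,n}$ of stable curves, together with the maps that glue marked points, form a modular operad $\Mb$ (\cite{GeK}). The algebras over its homology are the cohomological field theories, and the algebras over its singular chains are their refinements at the chain level. Guill\'en Santos, Navarro, Pascual and Roig proved that nothing is lost, rationally, in passing from chains to homology: the modular operad $C_*(\Mb;\Q)$ is formal (\cite{GNPR}).

Their proof relies on Hodge theory, as does its later extension in \cite{CH1}, and is confined to characteristic zero. With torsion coefficients, the best result known to us is due to Cirici and Horel (\cite{CH2}, th.~6.6, see also \cite{EH}). It concerns genus zero, and asserts that the cyclic operad $C_*(\Mb_0;\F_p)$ is formal in homological degrees $\le 2(p-2)$.

In this paper we find the exact condition on the coefficients in genus zero and one. Denote by $t_d$ the truncation of a modular operad to the pairs $(g,n)$ of modular dimension $3g-3+n\le d$, and by $t_d^1$ its further truncation to $g\le1$. Put
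$$
N_d=d!\prod_{\substack{2\le k\le d-3\\ k\text{ even}}}|\operatorname{numerator}(B_k)|.
$$
Our main result (th.~\ref{main}) is that, for every $d\ge3$ and every commutative ring $R$,
\begin{center}
\emph{$t^1_dC_*(\Mb;R)$ is formal if, and only if, $N_d$ is invertible in $R$.}
\end{center}
For instance, modulo $691$ formality in genus $\le1$ holds up to $\Mb_{1,14}$ and fails at $\Mb_{1,15}$, although the homology of these spaces has no $691$-torsion and the genus zero part is formal up to dimension $690$. It follows that \emph{$C_*(\Mb;R)$ is formal if, and only if, $R$ is a $\Q$-algebra}. Each truncation $t_dC_*(\Mb)$ is formal over some ring $\Z[1/N]$, and every prime factor of $N_d$ must divide $N$ (th.~\ref{allgenera}). We do not determine whether the genera $g\ge2$ contribute further primes.

The factor $d!$ has an elementary origin in the actions of the symmetric groups, as for the little discs operad in \cite{CH2}. The Bernoulli numbers come from modular forms. Formality separates the odd homology of $\Mb_{1,n}$, which is given by cusp forms, from the even homology. We show that the operad structure forces the Eisenstein class of weight $k$ to lie on the even side, whereas modulo a prime dividing $B_k$ this class becomes cuspidal. The latter phenomenon is the one measured by Harder's theorem on the denominators of Eisenstein classes (see \cite{BS}). The case that we need is proved directly below.

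The plan of the paper is the following. In section 2 we describe operads of genus $\le1$ in terms of modules over their genus zero part, and we deal with the primes $p\le d$. In section 3 we compute the homology of $\Mb_{1,n}$ at the primes $p>n$.

In section 4 we construct the Eisenstein class from the operad structure, using the blow-up of the square of an elliptic curve and Beilinson's description of truncated group rings. This proves that our condition is necessary.

In section 5 we prove formality over $\Z_p$ at all the remaining primes. In genus zero we follow the weight argument of \cite{GNPR} and \cite{CH2}. In genus one we use the whole Galois group and the fibration over the $j$-line to split off the cusp forms.

In the last section we descend from the rings $\Z_p$ to $\Z[1/N_d]$, and we deduce the results stated above.

\section{Modular operads over a ring}

We denote by $\Mb_{g,n}$ the coarse moduli space, and by $C_*$ the normalized singular chains with the shuffle product. The stack has the same chains, up to weak equivalence, in genus $0$, and in genus $1$ as soon as $6$ is invertible. So th.~\ref{main} does not depend on this choice. An operad $P$ is \emph{formal} if it is connected to its homology $HP$ by a sequence of weak equivalences, that is, of quasi-isomorphisms.

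\subsection{Cellular models}\label{cellular}
Fix $d\ge3$. Until \ref{application}, an \emph{operad} will be a dg modular operad over $R$, defined only for $g\le1$ and $3g-3+n\le d$. We write $P^{(0)}$ and $P^{(1)}$ for its parts of genus $0$ and $1$.

A stable graph of genus $\le1$ has at most two automorphisms, and they fix all its vertices. Therefore freely adjoining an equivariantly contractible complex to an operad is a weak equivalence, whatever $R$ may be, and operads carry the usual model structure (compare \cite{Hi}). An operad is \emph{cellular} if, as a graded object, it is free on projective $R[\Sigma_n]$-modules in degrees $\ge0$. Such an operad is cofibrant, and its components are complexes of projective $R$-modules. By induction on the modular dimension, every $P$ with homology in degrees $\ge0$ has a cellular model $M\to P$. It can be taken finitely generated in each degree if $R$ is noetherian and $HP$ is finitely generated.

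Thus $P$ is formal if, and only if, there is a morphism $M\to HP$ which induces the identity in homology. In particular, if $P$ and $HP$ are bounded below and consist of projective $R$-modules, formality is preserved by any extension of scalars. The same remarks apply to the genus zero part alone.

\subsection{Operads and modules}
Let $\A=\A(P^{(0)})$ be the dg category whose objects are the sets $S$ with $1\le|S|\le d$, and whose morphisms are
$$
\A(S,U)=\bigoplus_{f\in\Surj(S,U)}\ \bigotimes_{u\in U}P^{(0)}(f^{-1}u\sqcup\{*\}),
$$
the factor being $R$ when $f^{-1}u$ is a point. Then $P^{(1)}$ is a right $\A$-module, that is, a contravariant dg functor. We write $D(\A)$ for the derived category of right modules.

Assume that $2$ is invertible and that the components of $P$ and $HP$ are flat. A \emph{polygon} is a stable graph consisting of one cycle, with vertices of genus $0$. Put
$$
T_s(S)=\bigoplus_{\gamma}\Big(\det\operatorname{Edges}(\gamma)\otimes\bigotimes_{v\in\gamma}P^{(0)}(v)\Big)_{\operatorname{Aut}\gamma},
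$$
where $\gamma$ runs through the polygons with $s+1$ edges and with legs $S$. Contraction of edges gives a complex of right modules $\cdots\to T_1\to T_0$. Its total complex $T(P^{(0)})$ comes with a morphism
$$
\theta_P:T(P^{(0)})\lra P^{(1)},
$$
whose cone we denote by $Q(P)$. These constructions preserve weak equivalences.

\begin{lemma}\label{assembly}
Let $H=HP$, and let $P^{(0)}\leftarrow M\to H^{(0)}$ be weak equivalences, with $M$ cellular of genus zero. If there is an isomorphism $w:P^{(1)}\to H^{(1)}$ in $D(\A(M))$ such that $w\theta_P=\theta_H$ on $T(M)$, then $P$ is formal.
\end{lemma}

\begin{proof}
By the axioms of modular operads, an operad with genus zero part $M$ is the same as a right module with a morphism from $\overline T=\operatorname{coker}(T_1(M)\to T_0(M))$. By restriction, $P$ and $H$ are weakly equivalent to two such operads.

The map $T(M)\to\overline T$ is a weak equivalence. Indeed, forgetting the differential of $M$, the complex $T_\bullet(M)$ is a sum over the graphs with one cycle decorated by generators of $M$. Each summand is obtained by taking coinvariants from the chain complex of the simplex spanned by the edges of the cycle.

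Replace $H^{(1)}$ by a K-injective resolution $H'$. Then $w$ is represented by a morphism of modules, and the two maps $\overline T\to H'$ are chain homotopic. A homotopy makes the path object of $H'$ into a module under $\overline T$, which is weakly equivalent to both.
\end{proof}

\subsection{The small primes}
Let $P=t_d^1C_*(\Mb;R)$, and let $\Delta\subset\Mb_{1,S}$ be the divisor of curves with a non-separating node. The usual resolution of a normal crossings divisor gives, if $2$ is invertible,
\begin{equation}\label{boundary}
T(P^{(0)})(S)\simeq C_*(\Delta),\qquad Q(P)(S)\simeq C_*(\Mb_{1,S},\Delta).
\end{equation}
In fact, the stalk at a curve of $\Delta$ of the corresponding complex of sheaves consists of the cochains of the simplex spanned by its non-separating nodes which are invariant under its automorphism group, of order $\le2$. In the same way, and for any $R$, the analogous complex built on all stable trees with $n$ legs computes $C_*(\Mb_{0,n},\partial\Mb_{0,n})$, $\Sigma_n$-equivariantly.

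\begin{proposition}\label{small}
If the genus zero part of $t_dC_*(\Mb;R)$ is formal, then $d!$ is invertible in $R$.
\end{proposition}

\begin{proof}
The integral homology of $\Mb_{0,n}$ is free, and spanned by the classes of strata (\cite{Ke}). So it suffices to exclude the case of a field $R$ of characteristic $p\le d$. Let $n=p+3$. A $p$-cycle in $\Sigma_n$ fixes three labels, hence it generates a group $\Z/p$ acting freely on the interior $M_{0,n}$. Thus $C_*(\Mb_{0,n},\partial\Mb_{0,n})$ is a perfect complex of $R[\Z/p]$-modules. On the other hand, the complex of trees of the homology operad has the trivial module $H_{2p}(\Mb_{0,n})$ as a direct summand, so it is not perfect.
\end{proof}

\section{Homology in genus one}\label{genusone}

In this section $p>d$ is a prime, so $p\ge5$, and the coefficients are $\Z_p$, $\Q_p$ or $\F_p$. We put $\Gamma=SL_2(\Z)$ and $G=\operatorname{Gal}(\overline\Q/\Q)$. The group $G$ acts on homology through the comparison with \'etale cohomology. Unless the coefficients are $\Q_p$, the \emph{constituents} of a representation are the simple subquotients of its tensor product with $\overline\F_p$. We denote the cyclotomic character, and its reduction, by $\chi$.

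\subsection{The fibration over the $j$-line}
The maps $j:\Mb_{1,S}\to\mathbb P^1$ are invariant under gluing of rational tails, and $\Delta=j^{-1}(\infty)$. The complement of $\Delta$ is the quotient by $\Gamma$ of a smooth projective family over the upper half-plane. Its fibre at an elliptic curve $E$ is $F(S)=E[S]/E$, the Fulton--MacPherson space modulo translations. The chains on this family form a right module $\mathcal F\simeq C_*(F)$ with an action of $\Gamma$.

Let $Q=C_*(\Mb_{1,\bullet},\Delta)$. By excision, $Q$ is the homology of the modular orbifold relative to its cusp, with coefficients in $\mathcal F$. Poincar\'e duality for this orbifold gives $Q\simeq C^*(\Gamma;\mathcal F)[2]$. Since $6$ is invertible, for every left $\A$-module $K$ we get natural exact sequences
\begin{equation}\label{leray}
0\to H^1(\Gamma,H_{i-1}(\mathcal F\otimes K))\to H_i(Q\otimes K)\to H_{i-2}(\mathcal F\otimes K)^\Gamma\to0.
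\end{equation}
Here and below, the tensor product of a right and a left module is the derived one over $\A$. For a representable $K$ it is the evaluation at a set $S$.

Let $V=H_1(E)$ and $V_a=\operatorname{Sym}^aV$. For $a<p$ the reductions of the $V_a$ are absolutely simple, self-dual and pairwise non-isomorphic $\Gamma$-modules. The space $F(S)$ is an iterated blow-up of $E^S/E$ along strict transforms of diagonals (\cite{FM}). So its homology is a sum of Tate twists of local systems $V^{\otimes b}$, $b<|S|$. As $b!$ is invertible, the Clebsch--Gordan formula gives
\begin{equation}\label{fibre}
H_*(F)=\bigoplus_aV_a[a]\otimes U_a,
\end{equation}
where the $U_a$ are graded right modules over $\HH=H\A$. The components $U_a(S)$ are free. They lie in the degrees $2m$ with $0\le m\le|S|-1-a$, by Poincar\'e duality, and $G$ acts in degree $2m$ by $\chi^m$. Note that $-1\in\Gamma$ acts on $H_i(F)$ by $(-1)^i$.

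\subsection{Cusp forms}
For $k$ even, $4\le k\le p-1$, let $\mathsf S_k\subset H^1(\Gamma,V_{k-2})$ be the parabolic cohomology, that is, the kernel of the restriction to the stabilizer of the cusp. It is also the image of $H_1(\Gamma,V_{k-2})$, and we give it the Galois action of this quotient. The kernel of $H_1(\Gamma,V_{k-2})\to\mathsf S_k$ comes from the cusp, and $G$ acts on it by $\chi^{k-1}$.

Modulo $p$, the module $V_{k-2}$ has no invariants or coinvariants. Hence, over $\Z_p$, the group $H^1(\Gamma,V_{k-2})$ is free and maps onto the cohomology $\Z_p$ of the cusp. So $\mathsf S_k$ is a direct summand of it, and commutes with change of coefficients.

\begin{lemma}\label{congruence}
The constituents of $\mathsf S_k$ have dimension $\le2$. If one of them is a character, then it is $1$ or $\chi^{k-1}$, and either $k=p-1$ or $p$ divides the numerator of $B_k$.
\end{lemma}

\begin{proof}
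This is classical (see \cite{Sw}). Over $\overline\Q_p$, $\mathsf S_k$ is the sum of the two-dimensional representations attached to the eigenforms $f=\sum a_nq^n$ of level one and weight $k$ (\cite{De}). They are unramified outside $p$, so the characters among their constituents are powers of $\chi$. By the theorems of Deligne and Fontaine (\cite{Ed}, 2.5 and 2.6), the reduction is irreducible if $a_p\equiv0$. Otherwise it has an unramified quotient at $p$ with Frobenius eigenvalue $a_p$. In the reducible case the characters are therefore $1$ and $\chi^{k-1}$, and $a_p\equiv1$. Then $f$ is congruent to the Eisenstein series, except for the constant term $-B_k/2k$. If $p-1$ does not divide $k$, a non-zero constant is not a modular form of weight $k$ modulo $p$.
\end{proof}

\subsection{The homology of $\Mb_{1,n}$}
With rational coefficients the following result is known (see \cite{CF}, \cite{Pe}). To obtain it over $\Z_p$ we adapt Deligne's weight argument for the local invariant cycle theorem.

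\begin{proposition}\label{homology}
For $n\le d$, $H_*(\Mb_{1,n};\Z_p)$ is free, and its only constituent in degree $2m$ is $\chi^m$. The odd homology injects in $H_*Q$, with image
$$
H^{\odd}=H^1_{\mathrm{par}}(\Gamma,H_{*-1}F)=\bigoplus_k\mathsf S_k[k-1]\otimes U_{k-2}.
$$
\end{proposition}

\begin{proof}
Take first coefficients $\F_p$ or $\Q_p$. Write $H_i=H_i(\Mb_{1,n})$, and let $A_i$ and $A_i'$ be the images in $H_i$ of $H_i(\Delta)$ and of $H_i(\Mb_{1,n}-\Delta)$. Poincar\'e duality gives $H_i/A'_i\cong A_{2n-i}^*\otimes\chi^n$.

The spectral sequence of polygons \eqref{boundary} shows that the constituents of $H_i(\Delta)$ are $\chi^m$ with $0\le m\le i/2$. Its row $m=0$ computes the homology of the space of metric polygons of total length one. This is $(S^1)^n/O(2)=(S^1)^{n-1}/\pm1$, which has no odd homology. So we can take $m\ge1$ when $i$ is odd.

Let $i$ be odd. The constituents of $A_i$ have $0<m<i/2$, those of $H_i/A_i'$ have $i/2<m<n$, and the characters $\chi,\dots,\chi^n$ are distinct. Hence $A_i\subset A_i'$. But $A_i$ is the kernel of $H_i\to H_iQ$, so it is a quotient of the kernel of
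$$
H_i(\Mb_{1,n}-\Delta)=H_1(\Gamma,H_{i-1}F)\lra H^1(\Gamma,H_{i-1}F)=H_iQ.
$$
By \eqref{fibre}, the constituents of this kernel are $\chi^m$ with $m=(i+1+a)/2$, so $i/2<m\le n$. Therefore $A_i=0$ for all odd $i$, and by duality $A_i'=H_i$. This computes the odd homology over both fields. The dimensions agree, so there is no $p$-torsion, and the formula holds over $\Z_p$.

Finally, let $i$ be even, and take coefficients $\Q_p$. The group $G$ acts on $H_iQ=H_{i-2}(F)^\Gamma\otimes\chi$ by $\chi^{i/2}$. Thus the constituents of $H_i$ are $\chi^m$ with $m\le i/2$, and duality forces $m=i/2$.
\end{proof}

\section{Eisenstein classes obstruct formality}

In this section the coefficients are a field $\F$ of characteristic $p>d$. We assume that $p$ divides $N_d$, and we let $k\ge2$ be the least even integer such that $p$ divides the numerator of $B_k$. Thus $4\le k\le d-3$.

\subsection{Blowing down}\label{blowdown}
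Let $S_0=\{0,1,2\}$ and $E=\C/\Lambda$. Normalizing $z_0=0$, the surface $X=F(S_0)$ is the blow-up of $E^2$ at the origin. Its exceptional curve $e=\Mb_{0,4}$ has the coordinate $z_1/z_2$. Let $\gamma\subset e$ be the real arc $[0,\infty]$, and let $D\subset X$ be the union of $\gamma$ and the strict transforms of the two axes. In what follows, $Y$ is one of the spaces $D\subset D\cup e\subset X$.

Put $O(S)=\Mb_{0,S\sqcup\{*\}}$, a point if $|S|\le1$. For $S\supset S_0$, define
$$
W_S(U)=\coprod_{f\in\Surj(S,U)}\ \prod_{u\in U}O(S_0\cap f^{-1}u).
$$
So a point of $W_S(U)$ is a surjection $f$ together with, if $f$ is constant on $S_0$, a point of $e$. Forgetting marked points and gluing make $C_*(W_S)$ into a left $\A$-module.

A point of $X\times E^{S-S_0}$ has an underlying configuration $(z_s)_{s\in S}$, and it determines a point of $W_S(\{z_s\})$, which we call its \emph{type}. Whether it lies in $Y\times E^{S-S_0}$ depends only on its type. This condition on types defines a closed subfunctor $W_S^Y\subset W_S$.

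\begin{lemma}\label{bar}
There are weak equivalences
$$
C_*(F)\otimes C_*(W_S^Y)\simeq C_*(Y\times E^{S-S_0}),\qquad C_*(F)\otimes\F\Surj(S,-)\simeq C_*(E^S/E),
$$
which are natural in $S$, in $Y$, and in families of elliptic curves.
\end{lemma}

\begin{proof}
The first tensor product is computed by a bar construction indexed by the chains $\pi_0<\dots<\pi_r$ of increasingly coarse partitions of $S$. By the Eilenberg--Zilber theorem, it is the chain complex of the compact semialgebraic space glued from the pieces
$$
\triangle^r\times F(\pi_r)\times O(\pi_{r-1},\pi_r)\times\dots\times O(\pi_0,\pi_1)\times W(\pi_0).
$$
Here $O(\pi,\pi')$ is the product of the spaces $O$ of the fibres of $\pi\to\pi'$, and $W(\pi)$ is the part of $W_S^Y(\pi)$ over the projection $S\to\pi$. Gluing and forgetting map this space to $Y\times E^{S-S_0}$.

Take a point of the target, with coincidence partition $\pi$. The fibre of $F(\pi_r)\to E^S/E$ over its configuration is $O(\pi_r,\pi)$ if $\pi_r\le\pi$, and is empty otherwise. Hence, for $\pi_r<\pi$, the chains $(\pi_0,\dots,\pi_r)$ and $(\pi_0,\dots,\pi_r,\pi)$ contribute the same space to the fibre over our point, up to the simplex factor. This fibre is therefore a cone, whose vertex is the point contributed by the chain $(\pi)$. We conclude by the Vietoris--Begle theorem. The second equivalence is proved in the same way.
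\end{proof}

\subsection{Local coefficients}
Let $\mathcal R=\F[\Lambda^2]$, and let $I\subset\mathcal R$ and $J\subset\F[\Lambda]$ be the augmentation ideals. For an $\mathcal R$-module $A$, put $\overline A=A/I^{k+1}A$. We denote by $\widetilde Y$ the pull-back to $Y$ of the covering $\C^2\to E^2$.

The space $\widetilde X$ is simply connected and $\widetilde D$ is connected. By excision, $H_*(\widetilde{D\cup e},\widetilde D)$ is free of rank one over $\mathcal R$, in degree $2$, and $H_*(\widetilde X,\widetilde{D\cup e})=H_*(\C,\Lambda)^{\otimes2}$. So the three pairs of the triple have no homology in degrees $<2$, and $\mathcal E=H_2(\widetilde X,\widetilde D)$ fits in an exact sequence, equivariant for the monodromy action of $\Gamma$,
\begin{equation}\label{extension}
0\lra\mathcal R\,e\lra\mathcal E\lra J\otimes J\lra0.
\end{equation}

We now realize its truncation by left modules. For $m=(m_1,m_2)$, let $S_m$ be the union of the two strings
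$$
(0,u_1,\dots,u_{m_1},1),\qquad(0,v_1,\dots,v_{m_2},2).
$$
Identifying two consecutive elements of a string defines cofaces $d^0,d^1,\dots$ between the functors $W^Y_{S_m}$, in each of the two directions. For $Y'\subset Y$, let $K(Y,Y')$ be the total complex of the normalized terms
$$
\Big(C_*(W^Y_{S_m},W^{Y'}_{S_m})\Big/\sum_{i>0}\operatorname{im}d^i\Big)[-m_1-m_2],\qquad m_1+m_2\le k.
$$
The sets involved have at most $k+3\le d$ elements.

\begin{lemma}\label{local}
For each of the three pairs, $\mathcal F\otimes K(Y,Y')$ has no homology in degrees $<2$, and its homology in degree $2$ is naturally $\overline{H_2(\widetilde Y,\widetilde Y')}$.
\end{lemma}

\begin{proof}
The intersections of the images of the $d^i$, $i>0$, are again functors $W^Y_{S_{m'}}$. So, by lemma~\ref{bar}, the complex is obtained by applying the same construction to the spaces $(Y,Y')\times E^{m_1}\times E^{m_2}$, which are fibred over $(Y,Y')$.

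Let $\Omega$ be the complex of a fibre for a single string, filtered by the number of intermediate points. Its graded pieces $\widetilde C_*(E^{\wedge l})[-l]$ have no negative homology. Beilinson's theorem (\cite{DG}, prop.~3.4, and \cite{Lo} over $\Z$) identifies $H_0(\Omega/\Omega^{>l})$ with the vector space on the homotopy classes of paths joining the ends of the string, modulo $J^{l+1}$. A path $g$ is represented, with suitable signs, by the simplices $(g(s_1),\dots,g(s_r))$, $s_1\le\dots\le s_r$.

For two strings the fibre is $\Omega\otimes\Omega$ modulo the terms of total filtration $>k$. It has no negative homology, and by right exactness its $H_0$ is the local system $\overline{\mathcal R}$. The Serre spectral sequence finishes the proof.
\end{proof}

Since $k+2<p$, the exponential gives decompositions of $\Gamma$-modules
$$
\overline{\mathcal R}=\bigoplus_{i+j\le k}V_i\otimes V_j,\qquad
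\overline{J\otimes J}=\bigoplus_{\substack{i,j\ge1\\ i+j\le k+2}}V_i\otimes V_j.
$$
Let $x,y$ be the basis of $V$ given by a basis of $\Lambda$. The $\Gamma$-invariants of the second module are spanned by the positive powers of $\omega=x\otimes y-y\otimes x$. Let $\kappa:\overline{\mathcal R}\to V_{k-2}$ be the projection on $V_{k-1}\otimes V_1$ followed by the equivariant contraction
$$
g\otimes x\mapsto-\partial_yg,\qquad g\otimes y\mapsto\partial_xg.
$$

This map also comes from left modules. Let $S'=\{0,u_1,\dots,u_{k-1},v_1\}$, and let $K'$ be the quotient of $\F\Surj(S',-)$ by the surjections which identify $0$ with another element. By lemma~\ref{bar}, $\mathcal F\otimes K'\simeq\widetilde C_*(E^{\wedge k})$, whose lowest homology is $V^{\otimes k}$, in degree $k$.

\begin{lemma}\label{phi}
There is a morphism of left modules $\Phi:K(D\cup e,D)\to K'[2-k]$ which induces on $H_2(\mathcal F\otimes-)$ the map $\iota\kappa$, where $\iota:V_{k-2}\to V^{\otimes k}$ is a split injection of $\Gamma$-modules.
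\end{lemma}

\begin{proof}
Only the surjections constant on $S_0$ contribute to the source, each with the factor $C_*(e,\gamma)\simeq\F[2]$. Project on the term $m=(k-1,1)$, for which $S_m/S_0=S'$. Then take the alternating sum over the permutations of the $u_i$, and apply $1+s$, where $s$ exchanges $u_{k-1}$ and $v_1$. The alternating sum kills the inner cofaces, and the outer ones vanish in $K'$. So this is a well defined chain map.

The alternating sum of the simplices which represent a loop is a cube. Since $V$ has odd degree, $(\lambda_1,\lambda_2)\in\Lambda^2$ is sent, up to a fixed sign, to
$$
\lambda_1^{\otimes(k-2)}\otimes(\lambda_1\otimes\lambda_2-\lambda_2\otimes\lambda_1).
$$
On the other hand, $\kappa$ sends it to $\det(\lambda_1,\lambda_2)\lambda_1^{k-2}/(k-2)!$.
\end{proof}

\subsection{The Eisenstein class}
The appearance of Eisenstein cocycles in the monodromy of a punctured elliptic curve is well known (\cite{BL}, \cite{Na}, \cite{Ha}), and the polynomial $\phi$ below is essentially the period polynomial of the Eisenstein series (\cite{Za}). We need the following version for the extension \eqref{extension}.

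\begin{proposition}\label{eisenstein}
The sequence $0\to\overline{\mathcal R}\to\overline{\mathcal E}\to\overline{J\otimes J}\to0$ is exact. Let $\delta$ be its connecting morphism in the cohomology of $\Gamma$. Then $\kappa\delta(\omega^i)=0$ for $i\ge2$, and
$$
c=\kappa\delta(\omega)\in H^1(\Gamma,V_{k-2})
$$
is parabolic and non-zero.
\end{proposition}

\begin{proof}
We begin with a presentation of $\mathcal E$. Take a small $\epsilon\in\C^*$, and let $L=H_1(\C-\Lambda,\epsilon+\Lambda)$, with its boundary map $\partial:L\to J$. Choose generators $a,b$ of $\pi_1(E-0,\epsilon)$ whose commutator is the small circle around $0$. Then $L$ is free over $\F[\Lambda]$ on their lifts $[a],[b]$. We have $\partial[a]=a-1$, $\partial[b]=b-1$, and $\ker\partial$ is freely generated by the class of the circle,
$$
\mu=(a-1)[b]-(b-1)[a].
$$

For $l,l'\in L$, consider the chain $l\times\partial l'-\partial l\times l'$ in $\C^2-\Lambda^2$, where $\partial l$ and $\partial l'$ are seen as chains of $\Lambda$. It becomes a cycle after adding segments from $\lambda+(\epsilon,0)$ to $\lambda+(0,\epsilon)$, $\lambda\in\Lambda^2$. As $\C^2-\Lambda^2$ is $2$-connected, this cycle bounds a chain there, which is unique up to boundaries. Pushing the segments radially into the copies of $\gamma$, we obtain an $\mathcal R$-linear map
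$$
\beta:L\otimes L\lra\mathcal E,
$$
which lifts $\partial\otimes\partial$ if its sign is suitably chosen.

A small circle in an axis bounds a disc in the sphere $S^3$. Together with the flat disc in the axis, it forms a cycle of the blown-up ball which meets $e$ once. Therefore
\begin{equation}\label{relations}
\beta(\mu\otimes l)=\pm(1\otimes\partial l)\,e,\qquad\beta(l\otimes\mu)=\pm(\partial l\otimes1)\,e,
\end{equation}
with signs independent of $l$. By \eqref{extension}, $\mathcal E$ is the quotient of the free module $\mathcal Re\oplus(L\otimes L)$ by these relations, for $l=[a],[b]$. They are homogeneous and linear in the four variables given by $a-1$ and $b-1$ in the two factors. So $\mathcal E$ is a localization of a graded module generated in degree $0$, in which $e$ has degree $0$ and zero annihilator. Hence $\mathcal Re\cap I^{k+1}\mathcal E=I^{k+1}e$, which is the first assertion.

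The construction of $\beta$ is locally constant in $(\Lambda,\epsilon)$. Thus $\beta$ is equivariant for the Dehn twists
$$
t:(a,b)\mapsto(a,ba),\qquad t':(a,b)\mapsto(ab,b),
$$
which fix $\mu$ and whose images generate $\Gamma$. Write $a=\exp x$, $b=\exp y$, and
$$
f(x)=\frac{x}{\exp x-1}=\sum b_ix^i,\qquad b_i=\frac{B_i}{i!}.
$$
We compute with rational power series. Only the coefficients of degree $\le k+1$ matter, and they are $p$-integral.

The elements $\tilde x=f(x)[a]$ and $\tilde y=f(y)[b]$ lift $x$ and $y$, and
\begin{equation}\label{koszul}
x\tilde y-y\tilde x=f(x)f(y)\,\mu.
\end{equation}
There are series $\tau,\tau'$ such that
$$
t\tilde x=\tilde x,\quad t\tilde y=\tilde x+\tilde y+\tau\mu,\qquad t'\tilde x=\tilde x+\tilde y+\tau'\mu,\quad t'\tilde y=\tilde y.
$$
Let $\phi=\sum_i b_ib_{k-i}x^iy^{k-i}$, in which only even $i$ occur. Applying $t$ and $t'$ to \eqref{koszul}, we find for the components of degree $k-1$
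$$
x\,\tau_{k-1}=(t-1)\phi,\qquad y\,\tau'_{k-1}=-(t'-1)\phi.
$$
Put $\xi=\tilde x\otimes\tilde y-\tilde y\otimes\tilde x$. Then $\omega^{i-1}\beta(\xi)$ lifts $\omega^i$, and
$$
(t-1)\xi=\tilde x\otimes\tau\mu-\tau\mu\otimes\tilde x,\qquad(t'-1)\xi=\tau'\mu\otimes\tilde y-\tilde y\otimes\tau'\mu.
$$
By \eqref{relations}, the images of these elements under $\beta$ have only components of bidegrees $(1,*)$ and $(*,1)$. As $k\ge4$, their multiples by $\omega^{i-1}$, $i\ge2$, have no component of bidegree $(k-1,1)$. So $\kappa\delta(\omega^i)=0$. For $i=1$ we get, up to a common sign, the cocycle
$$
c(t)=\partial_y\tau_{k-1}=(t-1)\frac{\partial_y\phi}{x},\qquad c(t')=\partial_x\tau'_{k-1}=-(t'-1)\frac{\partial_x\phi}{y}.
$$

Now $b_k=0$ in $\F$, so $\phi$ is divisible by $x^2y^2$, and both fractions are polynomials. In particular $c$ is parabolic. Suppose that it is the coboundary of $v\in V_{k-2}$. Then $v-\partial_y\phi/x$ is fixed by $t$, so it is a multiple of $x^{k-2}$. Likewise $v+\partial_x\phi/y$ is a multiple of $y^{k-2}$. By Euler's identity their difference is $k\phi/xy$, in which the coefficient of $xy^{k-3}$ is $kb_2b_{k-2}$. This is non-zero by the minimality of $k$, a contradiction.
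\end{proof}

\subsection{The obstruction}

\begin{theorem}\label{obstruction}
If $\F$ is a field of characteristic $p>d$, and $p$ divides $N_d$, then $t_d^1C_*(\Mb;\F)$ is not formal.
\end{theorem}

\begin{proof}
Put $K=K(X,D\cup e)$. The connecting morphism of the exact sequence $0\to K(D\cup e,D)\to K(X,D)\to K\to0$, followed by $\Phi$, gives a map
$$
\Psi:H_4(Z\otimes K)\lra H_{k+1}(Z\otimes K'),
$$
which is natural in $Z\in D(\A)$.

Take $Z=Q$. By \eqref{leray} and lemma~\ref{local}, the source maps onto $(\overline{J\otimes J})^\Gamma$, and the target is $H^1(\Gamma,V^{\otimes k})$. After tensoring with $\mathcal F$, the above exact sequence maps by truncation to the exact sequence of prop.~\ref{eisenstein}, placed in degree $2$. So $\Psi$ is induced by $\iota\kappa\delta$, that is,
$$
\Psi(z)=\pm\ell(z)\,\iota c,
$$
where the non-zero linear form $\ell$ is the coefficient of $\omega$. This form factors through the quotient of $K$ given by the term $m=(0,0)$, which is a left module vanishing on the sets with more than three elements.

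Suppose that the operad is formal. Its homology $H$ is even in genus zero, so $H^{\odd}$ is a direct summand of the module $Q(H)$. Thus there is a decomposition $Q\cong Q^{\ev}\oplus Q^{\odd}$ in $D(\A)$, in which $HQ^{\odd}$ is the image of the odd homology of $\Mb_{1,\bullet}$. By prop.~\ref{homology}, and since $\mathsf S_4=0$, the module $Q^{\odd}$ is acyclic on the sets with at most three elements. Hence $\ell$ vanishes on $H_4(Q^{\odd}\otimes K)$, and so it is non-zero on $H_4(Q^{\ev}\otimes K)$. By naturality,
$$
\iota c\in H_{k+1}(Q^{\ev}\otimes K').
$$

On the other hand, the identity of $S'$ defines a natural map $Z(S')\to Z\otimes K'$. For $Z=\mathcal F$ it induces the split surjection of $\Gamma$-modules $H_kF(S')\to V^{\otimes k}$. Since $\iota c$ is parabolic, it is the image of a class of $H^1_{\mathrm{par}}(\Gamma,H_kF(S'))=H_{k+1}Q^{\odd}(S')$. Therefore
$$
\iota c\in H_{k+1}(Q^{\odd}\otimes K').
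$$
It follows that $\iota c=0$, which contradicts prop.~\ref{eisenstein}.
\end{proof}

\section{Galois theory implies formality}

In this section $p$ is a prime which does not divide $N_d$, the coefficients are $\Z_p$, $P=t_d^1C_*(\Mb;\Z_p)$ and $H=HP$. Besides $p>d$, we only use the following consequence of lemma~\ref{congruence}:
\begin{equation}\label{regular}
\text{if a constituent of $\mathsf S_k$ is a character, then $k\ge d-2$.}
\end{equation}

\subsection{Weights in genus zero}
To make $G$ act on the chains, we use the $p$-adic completion of the Suslin complex of $X_{\overline\Q}$ as a model of $C_*(X;\Z_p)$, for a quasi-projective variety $X$ over $\Q$. It is a lax symmetric monoidal functor with a natural action of $G$, which has open stabilizers modulo each power of $p$. Its homology is the \'etale homology. Moreover, this complex and the singular complex both map to the completed complex of continuous simplices in the symmetric powers of $X(\C)$, and these monoidal transformations are weak equivalences (\cite{SV}, \S\S7--8, and the Dold--Thom theorem).

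Let $E$ be an elliptic curve over $\Q$ such that $G\to GL(E[p])$ is surjective, for instance $y^2+y=x^3-x$ (\cite{Se1}, 5.5.6). Choose $\sigma\in G$ acting on $E[p]$ as a generator of $\F_{p^2}^*$. Then $\chi(\sigma)$ generates $\F_p^*$. Removing the pro-$p$ part of $\sigma$, we may assume that the closed subgroup $G'$ which it generates has order prime to $p$.

\begin{lemma}\label{genuszero}
There are $G'$-equivariant weak equivalences $P^{(0)}\leftarrow M\to H^{(0)}$, with $M$ cellular, which induce the identity of $H^{(0)}$.
\end{lemma}

\begin{proof}
For $0\le m\le p-2$, let $P_m\subset P^{(0)}$ be the direct summand on which $G'$ acts by the Teichm\"uller lift of $\chi^m$. Its homology lies in degrees $\ge2m$. As in \cite{GNPR}, \S5, and \cite{CH2}, the sum of canonical truncations $\bigoplus_m\tau_{\ge2m}P_m$ is a suboperad weakly equivalent to $P^{(0)}$, and it projects on the quotient of $H^{(0)}$ by the degrees $>2(p-2)$. Let $M$ be a cellular model of this suboperad, graded by $\Z/(p-1)$. If $d\le p-2$ we are done.

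If $d=p-1$, the only missing class is the fundamental class of $\Mb_{0,p+2}$, which spans a direct factor of the truncated operad $H^{(0)}$. The configuration formed by $0$, $\infty$ and the $p$-th roots of unity is fixed by a $p$-cycle. So its $\Sigma_{p+2}$-orbit has cardinality prime to $p$. Averaging the local degrees along this orbit gives a morphism
$$
C_*(\Mb_{0,p+2},\partial\Mb_{0,p+2})\lra\Z_p[2d]
$$
in the derived category of $\Sigma_{p+2}$-modules, which sends the fundamental class to $1$. The indecomposables of $M$ with $p+2$ legs form a bounded below complex of projective modules which maps to its source. On them it is represented by a chain map, whose component of weight $0$ is the missing component of $M\to H^{(0)}$.
\end{proof}

\subsection{Obstruction groups}
By lemma~\ref{genuszero} we identify $D(\A)$ with $D(\HH)$, compatibly with the action of $G'$. The whole of $G$ acts on $D(\A)$. A module is \emph{formal} if it is isomorphic to its homology. Direct summands of formal modules are formal.

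Let $\Ext^{q,r}$ be the part of $\Ext^q_\HH$ which raises the degree by $r$. There is a natural spectral sequence
\begin{equation}\label{ss}
\Ext^{q,r}(HZ,HZ')\Longrightarrow\Hom_{D(\A)}(Z,Z'[q-r]),
\end{equation}
which degenerates if $Z$ and $Z'$ are formal. The obstructions to realizing a map $HZ\to HZ'$ lie in subquotients of $\Ext^{r+1,r}$, $r\ge1$. The group of morphisms which vanish in homology has a finite filtration by subquotients of $\Ext^{q,q}$, $q\ge1$. We shall repeatedly use that an invariant element of a finitely generated $\Z_p$-module without trivial constituent is zero.

A graded $\HH$-module with a compatible action of $G$ is \emph{of Tate type} if it is even, its components are free of finite rank over $\Z_p$, and its only constituent in degree $2m$ is $\chi^m$. Examples are $U_a$, $T_s(H^{(0)})$ and, by prop.~\ref{homology}, the even part $H^{\ev}$ of $H^{(1)}$.

\begin{lemma}\label{ext}
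Let $U,U'$ be of Tate type.
\begin{enumerate}
\item $\Ext^{q,r}(U,U')$ is zero for odd $r$, and its only possible constituent is $\chi^{r/2}$ for even $r$.
\item If $U(S)=0$ for $|S|<n$, then $\Ext^q(U,-)=0$ for $q>d-n$.
\item $\Ext^q(U_0,-)=0$ for $q>d-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d!$ is invertible, the free module on the $\Sigma$-module underlying $U$ is projective. It is of Tate type, and so is the kernel of its map onto $U$. In case (2) this kernel vanishes for $|S|\le n$. Iterating, we obtain (1) and (2).

Consider now $U_0=H_*(F)^\Gamma$. For $|S|=2$ it has as a basis a point and the fundamental class. For $|S|=3$ a basis is formed by a point, the curve $e$, the strict transforms of the three diagonals, and the fundamental class. So, on the sets with $|S|\le3$, the module $U_0$ is freely generated by the three fundamental classes. Hence it is a quotient of a projective module by a submodule vanishing for $|S|<4$, and the argument for (2) gives (3).
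\end{proof}

Let $\overline F=F/\pm1$ be the fibre of $j$ over $j(E)$. Its homology is the part of \eqref{fibre} with $a$ even.

\begin{lemma}\label{fibreformal}
The modules $C_*(\overline F)$ and $Z=C_*(\Mb_{1,\bullet}-\overline F,\Delta)$ are formal, and $HZ$ is odd.
\end{lemma}

\begin{proof}
The eigenvalues $\alpha$ of $\sigma$ on $E[p]$ satisfy $\alpha^{p+1}=\chi(\sigma)$. By lemma~\ref{ext}, its eigenvalues modulo $p$ on $\Ext^{r+1,r}(H_*\overline F,H_*\overline F)$ satisfy $\alpha^{p+1}=\chi(\sigma)^r$, and this group vanishes for $r>d-2$. The obstructions to realizing the identity are $\sigma$-invariant, so they vanish.

Cover $\mathbb P^1-\{j(E)\}$ by two discs, one containing $0$ and $\infty$, the other $1728$ and $\infty$, whose intersection is a disc containing neither $0$ nor $1728$. By Mayer--Vietoris and excision, $Z$ is the sum of the cones of the specialization maps from $C_*(\overline F)$ to the chains of the fibres over $0$ and $1728$. These maps are projections on the coinvariants of groups of orders $3$ and $2$. So both cones are direct summands of $C_*(\overline F)[1]$.
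\end{proof}

\subsection{Splitting off the cusp forms}
Let $C$ be the formal module with homology $H^{\odd}$. By prop.~\ref{homology} it is a sum of direct summands of $C_*(\overline F)[1]$. So is its transform by any $g\in G$, which is therefore formal. Hence the action of $g$ on $H^{\odd}$ lifts to an isomorphism $g^*C\cong C$ in $D(\A)$. The pairs formed by $g$ and such a lift make up a group $\widetilde G$, which maps onto $G$. It acts on all the groups of morphisms and spectral sequences below, and its action on the $\Ext$ groups factors through $G$.

\begin{proposition}\label{retraction}
There is a morphism $\rho:Q\to C$ such that the composite $P^{(1)}\to Q\to C$ induces the projection $H^{(1)}\to H^{\odd}$.
\end{proposition}

\begin{proof}
We have a $G$-equivariant triangle $Z'\xrightarrow{\nu}Z\to Q$, where $Z'[1]=C_*(\Mb_{1,\bullet},\Mb_{1,\bullet}-\overline F)$. By the Thom isomorphism,
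$$
HZ'=\bigoplus_{a\text{ even}}(V_a\otimes\chi)[a+1]\otimes U_a.
$$
Thus the odd homology of $Q$ is the cokernel of $H\nu$.

Let $\mathcal U\subset\Hom(Z,C)$ consist of the morphisms $u$ such that $u\nu$ vanishes in homology, and let $\mathcal U_0$ consist of those with $u\nu=0$. Restriction to $H^{\odd}\subset\operatorname{coker}H\nu$ defines an equivariant map $\operatorname{res}:\mathcal U\to\operatorname{End}_\HH(H^{\odd})$. Its image contains the identity, because $Z$ is formal and $\mathsf S_k$ is a direct summand of $H^1(\Gamma,V_{k-2})$ over $\Z_p$. We have to show that the class of the identity in $\operatorname{res}\mathcal U/\operatorname{res}\mathcal U_0$ is zero. This class is invariant, so it suffices to see that $\mathcal U/\mathcal U_0$ has no trivial constituent.

Now $\mathcal U/\mathcal U_0$ embeds in the group of morphisms $Z'\to C$ which vanish in homology. By \eqref{ss} and lemma~\ref{ext}, its constituents occur in the representations
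$$
V_a^*\otimes\mathsf S_k\otimes\chi^{(q+a-k)/2},\qquad q\ge2\text{ even},\quad\Ext^q(U_a,-)\ne0.
$$

If $a\ge2$, the reduction of $V_a$ is an absolutely simple $G$-module, by the choice of $E$, and its dimension lies between $3$ and $p-2$. By a theorem of Serre (\cite{Se2}), the tensor product of two simple modules is semisimple when their dimensions add up to at most $p+1$. So a trivial constituent would identify $V_a$ with a twist of a constituent of $\mathsf S_k$, and these have dimension $\le2$.

If $a=0$, then $q\le d-3$ by lemma~\ref{ext}(3). A trivial constituent requires $k\ge d-2$, by \eqref{regular}, and that $p-1$ divide $(k-q)/2$ or $(k+q)/2-1$. But then $2\le q<k\le p-1$, so both numbers lie strictly between $0$ and $p-1$.
\end{proof}

\begin{proposition}\label{section}
There is a morphism $s:C\to P^{(1)}$ which induces the inclusion of $H^{\odd}$.
\end{proposition}

\begin{proof}
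Composition with $\rho$ maps the spectral sequence \eqref{ss} of $(C,P^{(1)})$ to that of $(C,C)$, which degenerates. So all the boundaries of the former lie in the summand $\Ext(H^{\odd},H^{\ev})$. The obstructions are therefore invariant elements of subquotients of $\Ext^{r+1,r}(H^{\odd},H^{\ev})$. Since $U_{k-2}(S)=0$ for $|S|<k-1$, the constituents of this group occur in
$$
\mathsf S_k^*\otimes\chi^{(r+k-1)/2},\qquad r\text{ odd},\quad1\le r\le d-k.
$$
If one of them is a character, then $r=1$ by \eqref{regular}, and the character is $\chi^{k/2}$ or $\chi^{1-k/2}$. Neither is trivial, as $4\le k\le p-1$.
\end{proof}

\subsection{Formality over $\Z_p$}

\begin{theorem}\label{padic}
If $p$ does not divide $N_d$, then $t^1_dC_*(\Mb;\Z_p)$ is formal.
\end{theorem}

\begin{proof}
The automorphism group of a finitely generated $\Z_p$-module is virtually pro-$p$, and the subgroups of $n$-th powers in $G'$ are $p$-divisible, of finite index prime to $p$. So $G'$ acts on each of our groups of morphisms through a finite group of order prime to $p$. By averaging, we may assume that $\rho$ and $s$ are $G'$-invariant. Denote also by $\rho$ its composite with $P^{(1)}\to Q$. Replacing $s$ with $s(\rho s)^{-1}$, we obtain an invariant idempotent $1-s\rho$ of $P^{(1)}$, whose image has homology $H^{\ev}$.

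The obstructions to the formality of this summand are $\sigma$-invariant, and lie in subquotients of $\Ext^{r+1,r}(H^{\ev},H^{\ev})$, $1\le r\le d-2$. They vanish by lemma~\ref{ext}. So there is a morphism $u:P^{(1)}\to H^{\ev}$ inducing the projection, which we may take to be $G'$-invariant. Then
$$
w=(u,\rho):P^{(1)}\lra H^{\ev}\oplus H^{\odd}=H^{(1)}
$$
is an isomorphism. By lemma~\ref{assembly}, it remains to check that $w\theta_P=\theta_H$.

The odd components of both sides vanish, because $\rho$ factors through $Q$ and $H^{(0)}$ is even. The difference of the even components is a $\sigma$-invariant element of $\Hom(T(H^{(0)}),H^{\ev})$. This group is filtered by subquotients of $\Ext^{q,q+i}(T_i,H^{\ev})$. Here $q+i\le d-1$, since a polygon with $i+1$ vertices has at least $i+1$ legs. By lemma~\ref{ext}, only the term $q=i=0$ can have invariants. So an invariant morphism is determined by the map it induces on $T_0$. For both $u\theta_P$ and $\theta_H$, this is the contraction map of the operad $H$.
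\end{proof}

\section{Descent to rings of integers}

\subsection{A local-global principle}
The descent of formality along field extensions in \cite{GNPR}, \S6, rests on the unipotence of a group of automorphisms, an idea which goes back to Sullivan. The same fact allows us to glue the results at the different primes.

\begin{proposition}\label{descent}
Let $R=\Z[1/N]$, and let $P$ be an operad of free $R$-modules in degrees $\ge0$, whose homology is free of finite rank. If $P\otimes\Q$ and all the $P\otimes\Z_p$, $p\nmid N$, are formal, then $P$ is formal.
\end{proposition}

\begin{proof}
Let $M$ be a cellular model, finitely generated in each degree. The equivariant maps of degree $0$ from its generators to $HP$ form a free $R$-module of finite rank $\mathcal L$. For an $R$-algebra $K$, the morphisms $M\to HP\otimes K$ which induce the identity in homology form a subset $\mathcal X(K)\subset\mathcal L\otimes K$, defined by polynomial equations over $R$.

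We claim that there is a polynomial map $\psi$, with rational coefficients, such that $\psi(K^m)=\mathcal X(K)$ for every field $K\supset\Q$. As usual, by induction on the modular dimension, $M\otimes\Q$ is the coproduct of a minimal operad $M'$ and of the free operad on a contractible complex. The morphisms from the latter to $HP\otimes\Q$ form a vector space. The operad $M'$ is finite dimensional, and its automorphisms which are trivial in homology form a unipotent algebraic group $\mathbf N$ (\cite{GNPR}, \S\S6.1, 8.6 and 8.7). Fix a morphism $f:M'\to HP\otimes\Q$ inducing the identity. It is a surjective weak equivalence. So every other one, over $K$, is $f\varphi$ for an endomorphism $\varphi$, which lies in $\mathbf N(K)$ by minimality. Since $\mathbf N$ is an affine space, the claim follows.

Let $\Pi$ be the finite set of primes $p\nmid N$ which occur in the denominators of $\psi$, with respect to a basis of $\mathcal L$. For $p\in\Pi$, the open set $\psi^{-1}(\mathcal L\otimes\Z_p)\subset\Q_p^m$ is non-empty, by hypothesis. By the Chinese remainder theorem, there is a point $z\in\Q^m$ which lies in all these sets and is integral outside $\Pi$. Then $\psi(z)\in\mathcal L\cap\mathcal X(\Q)=\mathcal X(R)$.
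\end{proof}

\subsection{Application to moduli spaces}\label{application}

\begin{theorem}\label{main}
Let $d\ge3$, and let $R$ be a commutative ring. The following statements are equivalent:
\begin{enumerate}
\item $t_d^1C_*(\Mb;R)$ is formal.
\item The integer $d!$ and the numerators of the $B_k$, for $k$ even and $2\le k\le d-3$, are invertible in $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite{Ke} and prop.~\ref{homology}, the homology of the operad is free over $\Z[1/d!]$. So, by \ref{cellular}, its formality is preserved by extension of scalars between $\Z[1/d!]$-algebras.

If (1) holds, then $d!$ is invertible by prop.~\ref{small}. By th.~\ref{obstruction}, no residue field of $R$ has a characteristic dividing $N_d$, which is (2).

Conversely, the operad is formal over $\Q$ by \cite{GNPR}, and over $\Z_p$, for $p\nmid N_d$, by th.~\ref{padic}. By prop.~\ref{descent} it is formal over $\Z[1/N_d]$, hence over every algebra over this ring.
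\end{proof}

\begin{corollary}
Let $p\ge5$ be a prime. The first modular dimension in which the part of genus $\le1$ of $C_*(\Mb;\F_p)$ fails to be formal is $p$, if $p$ is regular. If $p$ is irregular it is $k+3$, where $k$ is the least even integer such that $p$ divides the numerator of $B_k$.
\end{corollary}

For example, this dimension is $35$ for $p=37$, $15$ for $p=691$, and $19$ for $p=3617$.

\begin{theorem}\label{allgenera}
Consider the modular operad $C_*(\Mb;R)$ in all genera.
\begin{enumerate}
\item It is formal if, and only if, $R$ is a $\Q$-algebra.
\item For every $d\ge3$ there is an integer $N\ge1$ such that $t_dC_*(\Mb;\Z[1/N])$ is formal. Any such $N$ is divisible by all the prime factors of $N_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Truncations preserve formality, so the necessary conditions follow from th.~\ref{main}. Formality over $\Q$-algebras follows from \cite{GNPR} by flat extension of scalars. By the same paper, \S8, there are weak equivalences
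$$
t_dC_*(\Mb;\Q)\longleftarrow M\lra t_dH_*(\Mb;\Q),
$$
where the truncated minimal model $M$ has finite total dimension. Choose a basis of $M$. Its structure constants and the two morphisms involve finitely many rational numbers, so the diagram is defined over some $\Z[1/N]$, over which we may assume that $t_dH_*(\Mb)$ is free. The cones of the two morphisms then have finite homology, which vanishes after enlarging $N$.
\end{proof}

Thus every modular dimension has a finite set of primes at which formality fails, and we have identified those which come from genus $\le1$. In higher genus, congruences between Siegel and elliptic modular forms, such as those predicted by Harder, are natural candidates for producing new ones. We leave this question open.

\end{document}
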